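\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{{\bf D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\DS}{\Delta_\Sigma}
\newcommand{\nt}{\nabla^\top}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Commuting derivatives and water waves]{Commuting derivatives and a priori
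estimates for the free boundary Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori estimates of Shatah and Zeng for the free
boundary Euler equation, in every dimension and in their Sobolev spaces. The
estimates are uniform in the surface tension under the Rayleigh--Taylor
condition, and the vanishing surface tension limit follows. The proof rests on
scalar elliptic regularity and one commutator estimate.
\end{abstract}
\maketitle

\section{Introduction}

We consider an ideal fluid that fills a bounded connected region
$\Omega_t\subset\RR^n$, $n\ge2$, and is surrounded by vacuum. Its velocity $v$
and pressure $p$ obey
\begin{equation}\tag{E}
\D_tv=-\nabla p,\qquad \dv v=0\qquad\text{in }\Omega_t,
\end{equation}
where $\D_t=\p_t+v\cdot\nabla$. On the surface $\Sigma_t=\p\Omega_t$, with mean
curvature $\kappa$, the conditions are
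\begin{equation}\tag{BC}
\Sigma_t\text{ is transported by }v,\qquad p=\ep^2\kappa,\qquad 0\le\ep\le1 .
\end{equation}
Let $p_{v,v}$ solve $-\Delta p_{v,v}=\tr(Dv)^2$ and vanish on $\Sigma_t$, and let
$N$ be the outer normal. The Rayleigh--Taylor condition reads
\begin{equation}\tag{RT}
a:=-\nabla_Np_{v,v}\ge c>0\qquad\text{on }\Sigma_t .
\end{equation}

Let $m=3k>\frac n2+1$ with $k$ an integer. Shatah and Zeng \cite{SZ} proved that
for $\ep>0$ the norms of $v$ in $H^m$ and of $\Sigma_t$ in $H^{m+1}$ stay bounded
for a time controlled by the data. Under (RT) they bounded $v$ and $\Sigma_t$ in
$H^m$ independently of $\ep$, and deduced convergence as $\ep\to0$. We reprove
these three theorems. As in \cite{SZ}, the existence of solutions is not part of
the statements.

For $\ep=0$ the local theory for large irrotational data is due to Wu
\cite{Wu1,Wu2}. Flows with vorticity were treated by Christodoulou and Lindblad
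\cite{CL}, Lindblad \cite{Li}, and Coutand and Shkoller \cite{CS}, who also allow
$\ep>0$. The range $H^s$, $s>\frac n2+1$, was reached for $\ep=0$ by Wang, Zhang,
Zhao and Zheng \cite{WZZZ}, with paradifferential calculus, and by Ifrim, Pineau,
Tataru and Taylor \cite{IPTT}, with a new family of elliptic estimates.

The limit $\ep\to0$ was justified for plane irrotational waves by Ambrose and
Masmoudi \cite{AM}. Pusateri \cite{Pu} carried the method of \cite{SZ} over to
two fluids. Other estimates uniform in $\ep$, for compressible or conducting
fluids, appear in \cite{CHS,GLZ,LZ}. They are three dimensional and use energies
that contain a hierarchy of time derivatives.

Our proof comes from two observations.

1) Pulled back by the Lagrangian map $u$, every operator in the problem is a
$C^1$ function of $u\in H^m$. Its material derivative is therefore an operator of
the same order, and never has to be computed. The map $u$ parametrizes $\Sigma_t$
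only in $H^{m-\frac12}$. This does no harm, because the extra smoothness of
$\Sigma_t$ is recorded by the functions $\kappa$ and $N$, which we measure in
$H^s$ with $s\le m-1$.

2) Let $Z_if$ be the trace of $\p_i$ applied to the harmonic extension of $f$.
The $Z_i$ commute with one another exactly, and with multiplication operators up
to a gain of half a derivative. They generate both the Laplace--Beltrami operator
$\DS$ and the Dirichlet--Neumann operator $\CN$, so these too commute up to lower
order. Moreover, a two line computation gives
\begin{equation}\label{E:idea}
\DS V=Z\,\dv_\Sigma V+\text{lower order terms}
\end{equation}
for any field $V$ whose divergence and curl are controlled. With
$V=\nabla p_{v,v}$, \eqref{E:idea} gives the regularity of $a$ and the
Rayleigh--Taylor term in the equation for $\kappa$. With $V=v$, it shows that the
energy controls the velocity.

These observations replace the following parts of \cite{SZ}: the formulas for the
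commutators with $\D_t$; the second time derivatives of $\kappa$ and of its
harmonic gradient; the Simons identity; the comparison of $\CN$ with
$(-\DS)^{1/2}$; and the separate boundary analyses of $v$ and $p_{v,v}$. No result
of \cite{SZ} is used. All time derivatives are justified at the stated
regularity.

Several ideas are borrowed. The splitting of the pressure, the use of powers of
$\DS\CN$ in the energy, and the product formula for harmonic extensions in
Lemma~\ref{L:comm} come from \cite{SZ}. An evolution equation for the curvature is
the basis of \cite{SZ2}. Smooth dependence on the parametrization goes back to
Ebin and Marsden \cite{EM}, and was used for capillary drops in \cite{GP,BG}. For
graphs, the $Z_if$ are the familiar velocity traces of \cite{La,ABZ}, and the
relation between these traces in \cite{ABZ} is a relative of \eqref{E:idea}. Their
commutators with functions are used for plane curves in \cite{CCGGP}.

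Section~\ref{S:op} develops the two observations, and Section~\ref{S:ev} derives
a wave equation for $\kappa$. The theorems are stated and proved in
Section~\ref{S:main}, with a slightly simplified energy. Section~\ref{S:SZ} shows
that they also hold for the original energy of \cite{SZ}. Standard tools are
collected in Section~\ref{S:app}.

\subsection*{Notations}
Repeated indices run from $1$ to $n$ and are summed. We write
$P_{ij}=\delta_{ij}-N_iN_j$, $\nt_i=P_{ij}\p_j$, $\dv_\Sigma V=\nt_iV_i$,
$\DS=\nt_i\nt_i$, $\Pi_{ij}=\nt_iN_j$ and $\kappa=\dv_\Sigma N$. Scalar operators
act on vectors componentwise. The harmonic extension is $\CH$, the inverse of the
Dirichlet Laplacian is $\Delta^{-1}$, and $\CN=\nabla_N\CH$. Finally
$\curl V=DV-(DV)^*$ and $\omega=\curl v$. Since $m$ is an integer, $m\ge3$ and
$m\ge\frac{n+3}2$. The Sobolev product rules listed in \S\ref{SS:prod} are used
throughout.

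\section{The operators behind the estimates}\label{S:op}

\subsection{The Lagrangian frame}\label{SS:frame}
Fix a bounded connected domain $\Omega_*$ with $H^m$ boundary, for instance
$\Omega_0$. Write $\Omega_*=u_*(\CO)$, where $\CO$ is a smooth domain and
$u_*\in H^m$ is an embedding of $\overline\CO$ (see \S\ref{SS:prod}). Let
\[
\CU=\{u:\ |u-u_*|_{H^m(\CO)}\le\delta\},
\]
with $\delta$ so small that every $u\in\CU$ is an embedding with $(Du)^{-1}$
uniformly bounded. The surfaces $u(\p\CO)$ are close to $\p\Omega_*$ in
$H^{m-\frac12}$, so $\CU$ plays the role of the neighborhood $\Lambda_0$ of
\cite{SZ}.

For $u\in\CU$ we identify functions on $\Omega=u(\CO)$ and on $\Sigma=\p\Omega$
with their pull-backs, and put
\[
\|F\|_s=|F\circ u|_{H^s(\CO)},\qquad |f|_s=|f\circ u|_{H^s(\p\CO)},\qquad
dS=\mu\,dy\ \text{ on }\p\CO .
\]
For $0\le s\le m$ and $0\le s\le m-\frac12$ respectively, these are uniformly
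equivalent to the usual norms on $\Omega$ and $\Sigma$. Set
\[
\CM=\|v\|_m+|\kappa|_{m-2}+\ep|\kappa|_{m-1}.
\]
The letter $C$ denotes constants, $Q$ polynomials in $\CM$, and $Q_0$ polynomials
in $|\kappa|_{m-2}$. They have positive coefficients that depend only on $n$, $m$
and $\CU$.

Call a function or an operator \emph{regular} if it is a $C^1$ function of
$u\in\CU$, in the norm indicated, and is bounded by $C$ together with its
derivative. Sums and compositions of regular objects are regular. The next lemma
is scalar elliptic theory; its proof is recalled in \S\ref{SS:ell}.

\begin{lemma}\label{L:reg}
The functions $N,\mu,\mu^{-1}\in H^{m-\frac32}(\Sigma)$ are regular, and so are
\begin{align*}
&\p_i:H^s(\Omega)\to H^{s-1}(\Omega), && 0\le s\le m,\\
&\Delta^{-1}:H^{s-2}(\Omega)\to H^s(\Omega),\quad
 \CH:H^{s-\frac12}(\Sigma)\to H^s(\Omega), && 1\le s\le m,\\
&\nt,\ \CN:H^s(\Sigma)\to H^{s-1}(\Sigma), && \tfrac12\le s\le m-\tfrac12,\\
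&\DS:H^s(\Sigma)\to H^{s-2}(\Sigma), && 1\le s\le m-\tfrac12 .
\end{align*}
In these ranges $1+\CN$ and $1-\DS$ have inverses bounded by $C$.
\end{lemma}

In particular $\Pi,\kappa\in H^{m-\frac52}$ are regular. The classical identity
\begin{equation}\label{E:DN}
\DS N=\nt\kappa-|\Pi|^2N
\end{equation}
extends to $u\in\CU$ by density, and the term $|\Pi|^2N$ is bounded by $C$ in
$H^{m-3}$. Inverting $1-\DS$ gives
\begin{equation}\label{E:N}
|N|_{m-1}+|\Pi|_{m-2}\le C(1+|\kappa|_{m-2}).
\end{equation}

By a \emph{solution} on $[0,T]$ we mean, as in \cite{SZ}, that $v$ has an
extension in $C([0,T];H^m(\RR^n))$ and that $\Sigma_t$ is of class $H^m$ if
$\ep=0$ and $H^{m+1}$ if $\ep>0$. It is understood that $\CM$ is bounded on
$[0,T]$, but the size of this bound is never used. We assume that
$\Omega_0=u(0)(\CO)$ with $|u(0)-u_*|_{H^m}\le\delta/2$, and let $u(t)$ be $u(0)$
followed by the flow of $v$. Then $u\in C^1([0,T];H^m(\CO))$, and $\D_t$ is the
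ordinary time derivative on $\CO$, which we denote by a dot. While $u(t)\in\CU$,
the chain rule gives
\begin{equation}\label{E:dot}
\|\dot A\|\le C\|v\|_m\qquad\text{for every regular }A,
\end{equation}
in the norm in which $A$ is regular.

\subsection{Commuting derivatives on the boundary}
Define
\[
Z_if=(\p_i\CH f)|_\Sigma=\nt_if+N_i\CN f .
\]
By Lemma~\ref{L:reg}, $Z_i$ maps $H^s$ to $H^{s-1}$ for
$\frac12\le s\le m-\frac12$. We have
\begin{equation}\label{E:Z}
\CN=N_iZ_i,\qquad \nt_i=P_{ij}Z_j,\qquad Z_iZ_j=Z_jZ_i\ \text{ on }H^{\frac32}.
\end{equation}
For the last identity, note that $\p_j\CH f$ is harmonic. Hence
$Z_iZ_jf=(\p_i\p_j\CH f)|_\Sigma$ for $f\in H^{m-\frac12}$, and such $f$ are
dense. The only commutator estimate we need is the following.

\begin{lemma}\label{L:comm}
For $\frac12\le s\le m-\frac32$,
\[
|[Z_i,b]f|_{s-\frac12}\le C|b|_{m-1}|f|_s .
\]
\end{lemma}

\begin{proof}
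By density we may take $f$ smooth on $\p\CO$. Comparing Laplacians and boundary
values gives $\CH(bf)=\CH b\,\CH f-2\Delta^{-1}(\nabla\CH b\cdot\nabla\CH f)$. Thus
\[
[Z_i,b]f=fZ_ib-2\,\p_i\Delta^{-1}(\nabla\CH b\cdot\nabla\CH f)|_\Sigma .
\]
The first term lies in $H^s\cdot H^{m-2}\subset H^{s-\frac12}$. In the second, the
product lies in
$H^{m-\frac32}(\Omega)\cdot H^{s-\frac12}(\Omega)\subset H^{s-\frac34}(\Omega)$.
The operator $\p_i\Delta^{-1}$ takes it to $H^{s+\frac14}(\Omega)$, so the trace is
in $H^{s-\frac14}$.
\end{proof}

We now prove \eqref{E:idea}. Put
$\langle V\rangle=\|\dv V\|_{m-1}+\|\curl V\|_{m-1}$.

\begin{lemma}\label{L:key}
Let $V\in H^{m-1}(\Omega)$ be a vector field and let $s=m-\frac32$ or $s=m-1$. Then
\[
|\DS V-Z\dv_\Sigma V|_{s-\frac32}\le Q_0\,\big(|V|_s+\langle V\rangle\big).
\]
\end{lemma}

\begin{proof}
Since $\Delta V_j=\p_j\dv V+\p_i(\p_iV_j-\p_jV_i)$, the field
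$V-\CH V=\Delta^{-1}\Delta V$ is bounded in $H^m(\Omega)$ by $C\langle V\rangle$.
Therefore
\begin{equation}\label{E:curl}
|Z_lV_j-Z_jV_l|_{m-\frac32}=|\p_l\CH V_j-\p_j\CH V_l|_{m-\frac32}
\le C\langle V\rangle .
\end{equation}
By \eqref{E:Z} and $P^2=P$,
\begin{align*}
\DS V_j&=P_{hl}Z_hZ_lV_j+P_{ih}[Z_h,P_{il}]Z_lV_j,\\
Z_j\dv_\Sigma V&=P_{hl}Z_hZ_jV_l+[Z_j,P_{hl}]Z_hV_l .
\end{align*}
Subtract. The leading terms are estimated by \eqref{E:curl}. The commutators act on
$ZV\in H^{s-1}$ and are estimated by Lemma~\ref{L:comm} and \eqref{E:N}.
\end{proof}

\section{The evolution of the curvature}\label{S:ev}

In this section we follow a solution for as long as $u(t)\in\CU$. No sign is
assumed for $a$.

\subsection{The pressure}
As $p=p_{v,v}+\ep^2\CH\kappa$, equation (E) becomes
\begin{equation}\label{E:euler}
\dot v=-\nabla p_{v,v}-\ep^2\nabla\CH\kappa,\qquad
\|p_{v,v}\|_m+\langle\nabla p_{v,v}\rangle+\ep\|\nabla\CH\kappa\|_{m-\frac32}\le Q .
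\end{equation}

\begin{lemma}\label{L:a}
We have
\begin{gather}
|\nabla p_{v,v}|_{m-1}+|a|_{m-1}
 +|N\cdot\DS\nabla p_{v,v}+a\CN\kappa|_{m-\frac52}\le Q,\label{E:a}\\
\dot a=a_1+\ep a_2\qquad\text{with}\qquad
|a_1|_{m-\frac32}+|a_2|_{m-2}\le Q.\label{E:adot}
\end{gather}
\end{lemma}

\begin{proof}
Let $V=\nabla p_{v,v}$. On $\Sigma$ we have $V=-aN$, and so
$\dv_\Sigma V=-a\kappa$. By \eqref{E:euler},
$|V|_{m-\frac32}+|a\kappa|_{m-2}\le Q$. Lemma~\ref{L:key} with $s=m-\frac32$ gives
$|\DS V|_{m-3}\le Q$. Hence $V$ and $a=-N\cdot V$ are bounded by $Q$ in
$H^{m-1}(\Sigma)$. The same lemma with $s=m-1$ now gives
$|N\cdot\DS V+\CN(a\kappa)|_{m-\frac52}\le Q$. Finally
$\CN(a\kappa)-a\CN\kappa=N_i[Z_i,a]\kappa$ is bounded in $H^{m-\frac52}$ by
Lemma~\ref{L:comm}. This proves \eqref{E:a}.

Write $a=\Theta(v,v)$, where $\Theta(v,W)=\nabla_N\Delta^{-1}\tr(Dv\,DW)$. This
symmetric bilinear map is regular from $H^m(\Omega)\times H^s(\Omega)$ to
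$H^{s-\frac12}(\Sigma)$ for $1\le s\le m-1$. By \eqref{E:euler},
\[
\dot a=\big(\dot\Theta(v,v)-2\Theta(v,\nabla p_{v,v})\big)
 -2\ep\,\Theta(v,\ep\nabla\CH\kappa).
\]
Taking $s=m-1$ for the first part and $s=m-\frac32$ for the second gives
\eqref{E:adot}.
\end{proof}

\subsection{A wave equation}
The classical formula for the first variation of the mean curvature, extended by
density, is
\begin{equation}\label{E:B}
\dot\kappa=Bv,\qquad BV:=-N\cdot\DS V-2\Pi_{ij}\nt_iV_j=-\DS(N\cdot V)+V\cdot\DS N .
\end{equation}
The first expression shows that $B:H^s\to H^{s-2}$ is regular for
$1\le s\le m-\frac12$. In particular $|\dot\kappa|_{m-\frac52}\le C\|v\|_m$. The
second expression is the product rule. By \eqref{E:N} it is valid for
$V\in H^{m-2}(\Sigma)$.

\begin{proposition}\label{P:wave}
The curvature satisfies
\[
\ddot\kappa+(a-\ep^2\DS)\CN\kappa=R,\qquad |R|_{m-\frac52}\le Q .
\]
\end{proposition}

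\begin{proof}
By \eqref{E:euler}, $v|_\Sigma$ is Lipschitz in time with values in $H^{m-2}$, and
$m-2\ge1$. So we may differentiate \eqref{E:B} in $H^{m-4}$:
\[
\ddot\kappa=\dot Bv-B\nabla p_{v,v}-\ep^2BZ\kappa .
\]
The first term is bounded in $H^{m-\frac52}$ by \eqref{E:dot}. For the other two,
the two expressions for $B$ and \eqref{E:DN} give
\begin{align*}
-B\nabla p_{v,v}&=N\cdot\DS\nabla p_{v,v}+2\Pi_{ij}\nt_i\p_jp_{v,v},\\
-\ep^2BZ\kappa&=\ep^2\DS\CN\kappa-|\ep\nt\kappa|^2+\ep^2|\Pi|^2\CN\kappa .
\end{align*}
By \eqref{E:a}, the first term in the first line is $-a\CN\kappa$ up to an
admissible error. The functions $\Pi$, $\nt\nabla p_{v,v}$, $\ep\nt\kappa$ and
$\ep\CN\kappa$ are bounded by $Q$ in $H^{m-2}$. A product of two or three such
functions is bounded in $H^{m-\frac52}$.
\end{proof}

\subsection{Higher derivatives}
Let
\[
S=(-\DS\CN)^{k-1}.
\]
This operator is regular from $H^{s+m-3}$ to $H^s$ for $-1\le s\le\frac52$, and it
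commutes with $\DS\CN$. Up to terms of lower order it is the isomorphism
$((1-\DS)(1+\CN))^{k-1}$. Lemma~\ref{L:reg} and interpolation therefore give
\begin{equation}\label{E:Sell}
|f|_{m-\frac52}\le C(|Sf|_{\frac12}+|f|_0),\qquad
|f|_{m-2+j}\le C(|\CN Sf|_j+|f|_0),\quad j=0,1 .
\end{equation}

\begin{lemma}\label{L:S}
$|[S,a\CN]f|_{\frac12}\le Q|f|_{m-2}$.
\end{lemma}

\begin{proof}
Expand $S\,a\CN$ and $a\CN S$ using \eqref{E:Z}. Each term is a product of $m-2$
operators $Z_i$ and of multiplications by $a$, $N_i$ or $P_{ij}$, which are bounded
by $Q$ in $H^{m-1}$. The two expansions differ only in the order of the factors.
When such a product is applied to $f\in H^{m-2}$, each $Z_i$ acts on a space $H^s$
with $1\le s\le m-2$. Interchanging two adjacent $Z$'s, or two adjacent
multiplications, changes nothing. Interchanging a $Z_i$ with a multiplication
produces a term in which this $Z_i$ is replaced by a commutator. By
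Lemma~\ref{L:comm} that term lies in $H^{\frac12}$.
\end{proof}

\section{Main Results}\label{S:main}

\noindent{\bf The energies and the theorems.}
The physical energy $E_0=\frac12\int_\Omega|v|^2dx+\ep^2\int_\Sigma dS$ is
conserved.

\begin{defi}
With $w=S\dot\kappa=SBv$ and $\sigma=\CN S\kappa$, let
\begin{gather*}
E=\frac12\int_\Omega|\nabla\CH w|^2dx+\frac{\ep^2}2\int_\Sigma|\nt\sigma|^2dS
 +\sum_{|\alpha|\le m-1}\int_\Omega|\p^\alpha\omega|^2dx,\\
E_{RT}=\frac12\int_\Sigma a\,\sigma^2dS,\qquad \CE=E+E_{RT}.
\end{gather*}
\end{defi}

Below, $P_\ep$ and $P$ denote polynomials with positive coefficients. Those of
$P_\ep$ depend only on $\CU$ and $\ep$. Those of $P$ depend only on $\CU$ and $c$,
and not on $\ep$.

\begin{proposition}\label{P:coer}
Let $u\in\CU$. Then $E_0+E+|E_{RT}|\le Q$. If $\ep>0$, then
$\CM\le P_\ep(E_0+E)$. If $a\ge c/2$, then $\CM\le P(E_0+\CE)$.
\end{proposition}

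The first theorem requires no sign condition.

\begin{theorem}\label{T:1}
Let $0<\ep\le1$ and $M>0$. There are $t^*,L>0$, depending only on $\CU$, $M$ and
$\ep$, such that every solution on $[0,T]$ with $\CM(0)\le M$ satisfies, for
$t\le\min(T,t^*)$,
\begin{gather*}
u(t)\in\CU,\qquad \|v\|_m+|\kappa|_{m-1}\le L,\\
E(t)\le E(0)+\int_0^tP_\ep(E_0+E(t'))\,dt' .
\end{gather*}
\end{theorem}

The second is uniform in $\ep$. It needs (RT) only at the initial time.

\begin{theorem}\label{T:2}
Let $M,c>0$. There are $t^*,L>0$, depending only on $\CU$, $M$ and $c$, with the
following property. For every $\ep\in[0,1]$, every solution on $[0,T]$ with
$\CM(0)\le M$ and $a(0)\ge c$ satisfies, for $t\le\min(T,t^*)$,
\begin{gather*}
u(t)\in\CU,\qquad a\ge c/2,\qquad \|v\|_m+|\kappa|_{m-2}+\ep|\kappa|_{m-1}\le L,\\
\CE(t)\le\CE(0)+\int_0^tP(E_0+\CE(t'))\,dt' .
\end{gather*}
\end{theorem}

The dependence of $P$ on $E_0$ and $c$ is also present in \cite{SZ}, where it
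enters through Proposition~4.1 of that paper.

\begin{theorem}\label{T:3}
Fix data $\Sigma_0\in H^{m+1}$, $v(0)\in H^m$ satisfying {\rm(RT)}. Consider
solutions with these data on $[0,T]$, $T\le t^*$, for a sequence $\ep\to0$. A
subsequence converges to a solution of {\rm(E)} and {\rm(BC)} with $\ep=0$, for
which $v$ and $\Sigma_t$ are bounded in $H^m$. For each $t$, the velocities
$v\circ u$ and the local graph functions of $\Sigma_t$ converge weakly in $H^m$.
The maps $u$ converge in $C^1([0,T];H^s(\CO))$ for every $s<m$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:coer}]
The upper bound follows from Lemma~\ref{L:reg}, \eqref{E:euler} and \eqref{E:B}.

\emph{The curvature.} Since $|\kappa|_{m-\frac52}\le C$, we have
$|\kappa|_0+|\sigma|_{-\frac12}\le C$. By interpolation,
$|\sigma|_1\le C(1+|\nt\sigma|_0)$. So \eqref{E:Sell} gives
\[
\ep^2|\kappa|_{m-1}^2\le C(1+E),\qquad\text{and}\qquad
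|\kappa|_{m-2}^2\le C(1+E_{RT}/c)\quad\text{if }a\ge c/2 .
\]
In either case of the proposition, $Q_0$ is now under control.

\emph{The velocity.} Let $\theta=\dv_\Sigma v$ and
$\lambda=\|v\|_{m-\frac12}+\|\omega\|_{m-1}$. Lemma~\ref{L:key} with $s=m-1$ gives
\[
\DS v=Z\theta+r,\qquad |r|_{m-\frac52}\le Q_0\lambda .
\]
By \eqref{E:B}, the normal component of this equation is
$\CN\theta=-\dot\kappa-2\Pi_{ij}\nt_iv_j-N\cdot r$. Therefore
$|\theta|_{m-\frac32}\le C|\dot\kappa|_{m-\frac52}+Q_0\lambda$. The full equation
then gives the same bound for $|\DS v|_{m-\frac52}$, and hence for
$|v|_{m-\frac12}$. Since $v=\CH v+\Delta^{-1}\Delta v$ and
$\|\Delta v\|_{m-2}\le C\|\omega\|_{m-1}$, we obtain
\[
\|v\|_m\le C|\dot\kappa|_{m-\frac52}+Q_0\lambda .
\]
Next, $|w|_{\frac12}\le C(\|\nabla\CH w\|_0+|w|_0)$ and
$|w|_0+|\dot\kappa|_0\le C|Bv|_{m-3}\le C\lambda$. With \eqref{E:Sell} this yields
\begin{equation}\label{E:v}
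\|v\|_m\le C\|\nabla\CH w\|_0+Q_0\big(\|\omega\|_{m-1}+\|v\|_{m-\frac12}\big).
\end{equation}
The last term is absorbed by Young's inequality, because
$\|v\|_{m-\frac12}\le C\|v\|_m^{1-\frac1{2m}}\|v\|_0^{\frac1{2m}}$ and
$\|v\|_0^2\le CE_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:1} and~\ref{T:2}]
Put $b=0$ for Theorem~\ref{T:1} and $b=a$ for Theorem~\ref{T:2}. In the first case
$Q$ is allowed to depend on $\ep$. Let $[0,T_1]\subset[0,T]$ be the largest
interval on which $u\in\CU$ and, in the second case, $a\ge c/2$.

\emph{The surface.} Let $(\cdot,\cdot)$ be the pairing of $L^2(\p\CO,dy)$. The
operators
\[
\sN=\mu\CN,\qquad \sK=(b-\ep^2\DS)\mu^{-1}
\]
are symmetric for this pairing. With $z=\mu\sigma=\sN S\kappa$, the part of $E$
(or of $\CE$) that does not involve $\omega$ is
\[
e=\tfrac12(w,\sN w)+\tfrac12(z,\sK z).
\]
Apply $S$ to the equation of Proposition~\ref{P:wave}. The result is
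\begin{equation}\label{E:sys}
\dot w=-\sK z+g,\qquad \dot z=\sN w+f,
\end{equation}
where
\[
g=\dot S\dot\kappa+SR-[S,a\CN]\kappa+(b-a)\sigma,\qquad
f=(\dot\sN S+\sN\dot S)\kappa .
\]
By \eqref{E:dot}, Proposition~\ref{P:wave} and Lemma~\ref{L:S},
\[
|w|_{\frac12}+|g|_{\frac12}+|z|_0+\ep|z|_1+|f|_0+\ep|f|_1\le Q .
\]
Here the term $(b-a)\sigma$ occurs only in the first case, where
$|\sigma|_1\le C\CM/\ep$.

Let $j=0$ if $\ep=0$ and $j=1$ otherwise. The function $w$ is continuous in
$H^{\frac12}$. The function $z$ is bounded in $H^j$ and continuous in
$H^{-\frac12}$, hence weakly continuous in $H^j$. By \eqref{E:dot} and
\eqref{E:adot}, the operators $\sN:H^{\frac12}\to H^{-\frac12}$ and
$\sK:H^j\to H^{-j}$ are Lipschitz in time. So Lemma~\ref{L:id} applies to
\eqref{E:sys}. It shows that $e$ is Lipschitz and that
\[
\dot e=\tfrac12(w,\dot\sN w)+\tfrac12(z,\dot\sK z)+(g,\sN w)+(f,\sK z).
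\]
The contribution of $\dot a$ to the second term is at most
\[
C\big(|a_1|_{L^\infty}|z|_0+|a_2|_{m-2}\,\ep|z|_1\big)|z|_0\le Q .
\]
Everything else is bounded by $Q$ directly from \eqref{E:dot} and the bounds
above. Thus $|\dot e|\le Q$.

\emph{The vorticity.} The curl of (E) is $\dot\omega=-(Dv)^*\omega-\omega Dv$. This
is an ordinary differential equation in the algebra $H^{m-1}(\CO)$, so
$\|\dot\omega\|_{m-1}\le Q$. The operators $\p^\alpha:H^{m-1}\to L^2$ and the volume
element are regular. Hence the time derivative of the last term of $E$ is bounded by
$Q$.

\emph{Closing the estimate.} We have shown that $|\dot E|\le Q$ in the first case
and $|\dot\CE|\le Q$ in the second. Proposition~\ref{P:coer} turns this into the
stated integral inequalities on $[0,T_1]$, and it bounds the initial energy in
terms of $M$. The energy is continuous, so it grows by at most $1$ up to time
$\min(T_1,t^*)$, for some $t^*$ with the stated dependence. On that interval
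Proposition~\ref{P:coer} gives $\CM\le L$. Consequently
$|u(t)-u(0)|_{H^m}\le Lt$, and by Lemma~\ref{L:a}
\[
|a(t)-a(0)|_{L^\infty}\le
C|a(t)-a(0)|_{m-2}^{\frac12}\,|a(t)-a(0)|_{m-\frac32}^{\frac12}
\le Q(L)\,t^{\frac12}.
\]
Decrease $t^*$ so that $Lt^*<\delta/2$ and, in the second case,
$Q(L)\sqrt{t^*}<c/2$. Then the conditions defining $T_1$ hold strictly up to time
$\min(T_1,t^*)$. Hence $T_1\ge\min(T,t^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
The quantity $\CM(0)$ is bounded independently of $\ep$. By Theorem~\ref{T:2} and
\eqref{E:euler}, $u$ and $\dot u$ are uniformly bounded in $H^m$, and $\ddot u$ in
$H^{m-\frac32}$. By the Arzel\`a--Ascoli theorem a subsequence converges in
$C^1([0,T];H^s)$ for all $s<m$. For each $t$, both $u$ and $\dot u$ converge weakly
in $H^m$, and the limit of $u$ lies in $\CU$.

In particular $Du$, $(Du)^{-1}$ and $Dv$ converge uniformly. So do the coefficients
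and the right side of the Dirichlet problem for $p_{v,v}$ on $\CO$, and therefore
$p_{v,v}$ converges in $C([0,T];H^1_0)$. Since
$\|\ep^2\nabla\CH\kappa\|_{m-\frac32}\le C\ep L$, we can pass to the limit in
\eqref{E:euler} and in $\dv v=0$.

The surfaces converge in $C^1$, so they are locally graphs $x_n=h(x')$ in common
frames, with $\nabla h=-N'/N_n$. The change of variables $y\mapsto x'$ and its
inverse are bounded in $H^{m-\frac12}$. Hence \eqref{E:N} bounds $N$ in $H^{m-1}$
as a function of $x'$. Thus $h$ is bounded in $H^m$ and converges weakly there.
\end{proof}

\section{The energy of Shatah and Zeng}\label{S:SZ}

This section is not needed for the bounds above. It checks that the integral
inequalities hold for the functional of \cite{SZ} as well. Put
\[
J=\nabla\CH\kappa,\qquad \mathbb P=1-\nabla\Delta^{-1}\dv,\qquad
\mathscr AV=-\nabla\CH\DS(N\cdot V),
\]
so that $\mathscr A^{k-1}\nabla\CH=\nabla\CH S$. The term $E_{RT}$ of \cite{SZ} is
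the same as ours. Their energy $\tilde E$ is our $E$ with $\nabla\CH w$ replaced by
$G\dot J$, where $G=\mathscr A^{k-1}\mathbb P$.

We have $\dot J=\nabla\D_t(\CH\kappa)-Y$ with $Y=(Dv)^*J$, and
$\mathbb P\nabla F=\nabla\CH(F|_\Sigma)$ for any $F$. Hence
$G\dot J=\nabla\CH w-GY$. As $GY$ is divergence free,
\[
\tilde E-E=\frac12\int_\Omega|GY|^2dx-(w,\psi),\qquad \psi=\mu N\cdot GY .
\]
The map $N\cdot\mathbb P:H^s(\Omega)\to H^{s-\frac12}(\Sigma)$ is regular for
$s=m-1$ by the trace theorem. It is regular for $s=0$ because
$\int_\Sigma fN\cdot\mathbb PV\,dS=\int_\Omega\nabla\CH f\cdot V\,dx$, and in
between by interpolation. Therefore $G:H^{m-3}\to L^2$ is regular, and so is
$N\cdot G:H^{s+m-3}(\Omega)\to H^{s-\frac12}(\Sigma)$ for $0\le s\le\frac32$.

Now $\|J\|_{m-\frac52}+\ep\|J\|_{m-\frac32}+\|\dot J\|_{m-3}\le Q$ and
$\D_tDv=-D^2p_{v,v}-\ep^2DJ-(Dv)^2$. The product rules give
\[
\|Y\|_{m-\frac52}+\ep\|Y\|_{m-\frac32}+\|\dot Y\|_{m-3}\le Q,\qquad
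\|Y\|_{m-3}\le Q_0\|v\|_{m-\frac12}.
\]
It follows that
\[
\|GY\|_0+\|\D_t(GY)\|_0+|\psi|_0+\ep|\psi|_1+|\dot\psi|_{-\frac12}\le Q .
\]
By \eqref{E:sys} with $b=a$, and mollification in time,
$\frac d{dt}(w,\psi)=(g-\sK z,\psi)+(w,\dot\psi)$. So
$|\frac d{dt}(\tilde E-E)|\le Q$, uniformly in $\ep$. Also
$\|GY\|_0\le Q_0\|v\|_{m-\frac12}$, so \eqref{E:v} remains true with $G\dot J$ in
place of $\nabla\CH w$. Thus Proposition~\ref{P:coer} and Theorems~\ref{T:1}
and~\ref{T:2} hold with $\tilde E$ in place of $E$.

\section{Appendix: Standard tools}\label{S:app}

\subsection{Sobolev spaces}\label{SS:prod}
For every real $s$, $H^s(\CO)$ is the space of restrictions of $H^s(\RR^n)$. In
dimension $\ell$ the product is continuous from $H^{s_1}\times H^{s_2}$ to $H^s$ if
\[
s_1+s_2\ge0,\qquad s\le\min(s_1,s_2),\qquad s\le s_1+s_2-\tfrac\ell2,
\]
with the last inequality strict when one of $s_1,s_2,-s$ equals $\frac\ell2$
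\cite[Theorem 8.3.1]{Ho}. In particular, $H^r$ multiplies $H^s$ when
$r>\frac\ell2$ and $|s|\le r$. This covers $r\ge m-\frac32$ on $\Sigma$ and
$r\ge m-1$ on $\Omega$. Since $m\ge\frac{n+3}2$, we also have
\begin{align*}
\text{on }\Sigma:\quad
&H^{m-2}\cdot H^s\subset H^{s-\tau} && 0\le s\le m-2+\tau,\quad \tau>0,\\
&H^{m-\frac52}\cdot H^{s-1}\subset H^{s-2} && 1\le s\le m-\tfrac12,\\
&H^{m-\frac52}\cdot H^{m-\frac52}\subset H^{m-3};\\
\text{on }\Omega:\quad
&H^{m-\frac32}\cdot H^s\subset H^{s-\frac14} && 0\le s\le m-\tfrac32,\\
&H^{m-2}\cdot H^{m-\frac52}\subset H^{m-3}.
\end{align*}

For $r>\frac\ell2+1$, a $C^1$ diffeomorphism of class $H^r$ has its inverse in
$H^r$ and acts boundedly on $H^s$, $0\le s\le r$. The bounds depend only on its
$H^r$ norm and on a lower bound for its Jacobian. The flow of a field in $C_tH^r$
belongs to $C^1_tH^r$. See \cite{EM,IKT}.

To construct $\CO$ and $u_*$, choose a smooth vector field transversal to
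$\p\Omega_*$ and a smooth hypersurface $\p\CO$ that is $C^1$ close to $\p\Omega_*$.
In the collar coordinates $(y,r)$ given by the flow of this field, $\p\Omega_*$ is a
graph $r=h(y)$ with $h\in H^m$ uniformly small. Take
$u_*(y,r)=(y,r+\chi(r)h(y))$, where $\chi$ is a cutoff equal to $1$ near $0$.

\subsection{Proof of Lemma~\ref{L:reg}}\label{SS:ell}
The functions $N$ and $\mu$, and the coefficients of the pulled back operators
$\p_i$, $\Delta$, $\nt$, $\DS$ (the second order ones in divergence form), are
smooth functions of $Du$. They are therefore regular in the algebra $H^r$, where
$r=m-1$ on $\CO$ and $r=m-\frac32$ on $\p\CO$. This proves the assertions about the
differential operators.

We use the following standard fact; see \cite[\S3]{ChS} and
\cite[Appendix B]{HT}. \emph{For a Riemannian metric of class $H^r$, with $r$ as
above, the maps}
\[
F\mapsto(\Delta F,F|_{\p\CO}),\qquad
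F\mapsto(\Delta F,(\nabla_NF+F)|_{\p\CO}),\qquad f\mapsto(1-\DS)f
\]
\emph{are isomorphisms from $H^{r+1}$ onto $H^{m-2}\times H^{m-\frac12}$,
$H^{m-2}\times H^{m-\frac32}$ and $H^{m-\frac52}$ respectively. The inverses are
bounded in terms of the $H^r$ norm and a lower bound of the metric.}

Indeed, in both cases $H^{r-\frac14}$ consists of H\"older continuous functions, so
\[
|\beta\phi|_{H^r}\le C|\beta|_{L^\infty}|\phi|_{H^r}
 +C|\beta|_{H^r}|\phi|_{H^{r-\frac14}}.
\]
Freeze the coefficients on small patches and apply the constant coefficient
estimate. This inequality and interpolation absorb the errors, leaving the $H^1$
norm, which is bounded by coercivity. Solvability follows by the method of
continuity from a smooth metric.

At the lower endpoints, the Lax--Milgram theorem inverts the Dirichlet problem and
$1-\DS$ on $H^1$. It also inverts $1+\CN$ on $H^{\frac12}$, in view of
\begin{equation}\label{E:green}
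\int_\Sigma g\,\CN f\,dS=\int_\Omega\nabla\CH f\cdot\nabla\CH g\,dx .
\end{equation}
Interpolation gives the inverses in the whole range. The formula
$d(A^{-1})=-A^{-1}(dA)A^{-1}$ shows that $\Delta^{-1}$ and $\CH$ are regular.
Finally, $\CN$ is regular for $s=m-\frac12$ because $\CN=N\cdot\nabla\CH$, for
$s=\frac12$ by \eqref{E:green}, and in between by interpolation. \qed

\subsection{The energy identity}
The following is the usual regularization in time
\cite[Chapter 3, \S8]{LM}. Let $\CV=H^{\frac12}\times H^j$ on $\p\CO$, with $j=0$ or
$1$, and let $\mathsf I(\alpha,\beta)=(-\beta,\alpha)$. In \eqref{E:sys} one takes
$U=(w,z)$, $F=(g,f)$ and $\sL=\operatorname{diag}(\sN,\sK)$.

\begin{lemma}\label{L:id}
Let $\sL(t):\CV\to\CV^*$ be symmetric and Lipschitz in $t$. Suppose that $U$ is
weakly continuous in $\CV$ and that $\dot U=\mathsf I\sL U+F$ with
$F\in L^\infty_t\CV$. Then for all $t_1<t_2$,
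\[
(U,\sL U)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}(U,\dot\sL U)+2(F,\sL U)\,dt .
\]
\end{lemma}

\begin{proof}
Extend $\sL$ to a Lipschitz function on $\RR$. Let $\chi$ be the indicator function
of $[t_1,t_2]$ and let $\rho_h$ be an even mollifier in time. Put
\[
U_h=\rho_h*(\chi U),\quad W_h=\rho_h*(\chi\sL U),\quad
F_h=\rho_h*\big(\chi F+U(t_1)\delta_{t_1}-U(t_2)\delta_{t_2}\big).
\]
Then $\mathsf IW_h=\dot U_h-F_h$ takes values in $L^2\times L^2$. Since $\mathsf I$
is skew, $(\dot U_h,W_h)=(F_h,W_h)$. Integrate this over $\RR$ and let $h\to0$.

On the left, $W_h=\sL U_h+O(h)$ in $\CV^*$, while $h\dot U_h\to0$ in $L^1_t\CV$
because $\int\rho_h'=0$. So the limit is $-\frac12\int_{t_1}^{t_2}(U,\dot\sL U)\,dt$.
On the right, $\rho_h*\rho_h$ has half of its mass on each side of $0$. By weak
continuity the limit is
$\int_{t_1}^{t_2}(F,\sL U)\,dt-\frac12(U,\sL U)\big|_{t_1}^{t_2}$.
\end{proof}

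\bigskip
\noindent{\bf Notation}

\noindent
$\CO$, $u$, $\CU$: the reference domain, the Lagrangian map, and its neighborhood.\\
$\|\cdot\|_s$, $|\cdot|_s$: the interior and boundary Sobolev norms, measured on $\CO$.\\
$\CM=\|v\|_m+|\kappa|_{m-2}+\ep|\kappa|_{m-1}$.\\
$Q$, $Q_0$: polynomials in $\CM$ and in $|\kappa|_{m-2}$.\\
$Z_i=\p_i\CH|_\Sigma$: the commuting boundary derivatives.\\
$B$: the first variation of $\kappa$, see \eqref{E:B}.\\
$S=(-\DS\CN)^{k-1}$, $\ w=S\dot\kappa$, $\ \sigma=\CN S\kappa$.

\end{document}
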